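\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A variational proof of the tetrahedral Steklov law]{Riesz means, ladder operators and the two-term Steklov law for the regular tetrahedron}
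\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's two-term formula for the Steklov counting function of a regular tetrahedron, including its explicit edge coefficient. The variational principle compares the first Riesz mean with those of the tangent cones. This determines the averages of the counting function over long windows, and the edge coefficient is read off from the Neumann problem in a wedge. The averaging is then removed by ladder operators. These are finite sums of localized translations along faces and edges, which shift most of a spectral window by a prescribed energy. The proof uses no wave propagation, Mourre theory or spectral shift function.
\end{abstract}

\maketitle

\section{The problem and the results}

Fix an open regular tetrahedron $T\subset\R^3$ whose edges have length $a$, and write $\nu$ for the outward normal. A Steklov eigenvalue is a number $\sigma$ for which
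\[
\Delta u=0\quad\text{in }T,\qquad \partial_\nu u=\sigma u\quad\text{on }\partial T
\]
has a nonzero solution in $H^1(T)$. Listed with multiplicity, these numbers $\sigma_0\le\sigma_1\le\cdots$ form the spectrum of the Dirichlet-to-Neumann operator $\Lambda$. We study $N(L)=\#\{j:\sigma_j<L\}$.

The first term of the counting function is known for Lipschitz domains \cite{R}. Girouard, Lagac\'e, Polterovich and Savo found a second term for cuboids and asked about other polyhedra \cite{GLPS}. Ivrii's two-term theorem \cite[Theorem~4.2]{I} requires dihedral angles larger than $\pi$. The tetrahedron was settled by Park \cite{P}, through a detailed study of the wave group near the edges. We prove his theorem by a time-independent argument.

\subsection{The counting law}
Let $\alpha=\arccos(1/3)$ be the dihedral angle, and put
\begin{equation}\label{eq:constants}
c_\alpha=\frac1\pi\int_0^\infty\frac{\sinh((\pi-\alpha)v)}{\cosh(\pi v)\sinh(\alpha v)}\,dv,\qquad
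A=\frac{\sqrt3\,a^2}{4\pi},\qquad B=6a\,c_\alpha .
\end{equation}

\begin{theorem}[Park's two-term law]\label{thm:main}
As $L\to\infty$, we have $N(L)=AL^2+BL+o(L)$.
\end{theorem}

\subsection{Averaged and translated windows}
Theorem~\ref{thm:main} follows in a few lines from two statements.

\begin{theorem}[long averages]\label{thm:average}
There is a constant $C$ such that, for every $w>0$,
\[
\limsup_{L\to\infty}\frac1L\Big|\frac1{2w}\int_{-w}^wN(L+\tau)\,d\tau-AL^2-BL\Big|\le\frac Cw .
\]
\end{theorem}

\begin{theorem}[translated windows]\label{thm:shift}
Fix a compact interval $I$, $\tau\in\R$ and $\eps>0$, and let $I'=I+\tau+[-\eps,\eps]$. Then
\[
\#\{j:\sigma_j-L\in I\}\le\#\{j:\sigma_j-L\in I'\}+o(L).
\]
\end{theorem}

Theorem~\ref{thm:average} is proved in Sections~\ref{sec:var}--\ref{sec:riesz}, where it comes from one variational inequality and scaling. Theorem~\ref{thm:shift} is proved in Sections~\ref{sec:windows} and~\ref{sec:ladder}. On a plane, multiplication by $e^{i\gamma\cdot x}$ raises the energy of a fast wave with direction $\omega$ by about $\gamma\cdot\omega$. We choose $\gamma$, depending on $\omega$, in the dual triangular lattice, so that this gain is close to $\tau$ and the multipliers match across the edges. Section~\ref{sec:sharp} combines the two theorems and lists the sources of the ideas used.

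Constants may depend on $a$. The symbol $\|\cdot\|$ denotes the $L^2$ norm on the boundary or the operator norm, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. Faces $F$ are open, $E$ is the union of the closed edges of $T$, and $D=-i\nabla$ on the plane of a face.

\section{Variational comparison of Riesz densities}\label{sec:var}

\subsection{Models and pointwise bounds}
Let $\Omega$ be the intersection of some of the four half-spaces that define $T$. Thus $\Omega$ is $T$ itself or a cone: a half-space, a wedge or a trihedral cone. Let $\Ecal(\Omega)$ be the completion of $C_c^\infty(\overline\Omega)$ in the norm $(\int_\Omega|\nabla u|^2+\int_{\partial\Omega}|u|^2)^{1/2}$. The operator $\Lambda_\Omega$ is defined by the closed form
\[
\fa_\Omega[f]=\min\Big\{\int_\Omega|\nabla u|^2:\ u\in\Ecal(\Omega),\ u|_{\partial\Omega}=f\Big\}.
\]
The minimizer is the harmonic extension $Hf$, and $\fa_\Omega(f,g)=\int\nabla Hf\cdot\nabla\bar v$ for every extension $v\in\Ecal(\Omega)$ of $g$. For a half-space, $H$ is the Poisson integral and $\Lambda_\Omega=|D|$.

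Truncation lowers the Dirichlet integral. Hence $H$ obeys the maximum principle, and $e^{-t\Lambda_\Omega}$ is a Markov semigroup; in particular it contracts $L^\infty$. The trace Sobolev inequality gives $\|f\|_{L^4}^2\le C(\fa_\Omega[f]+\|f\|^2)$. For a symmetric Markov semigroup this inequality implies
\begin{equation}\label{eq:ultra}
\|e^{-t\Lambda_\Omega}\|_{L^2\to L^\infty}\le C/t,\qquad 0<t\le1;
\end{equation}
see \cite[Section~2.4]{D}. On a cone, dilation extends \eqref{eq:ultra} to all $t>0$.

\begin{lemma}\label{lem:mass}
Let $L\ge1$, let $(f_j)$ be an orthonormal basis of $\Ran\one_{[0,L]}(\Lambda_\Omega)$, and let $d$ be the distance to $\partial\Omega$. Then
\[
\sum_j|f_j|^2\le CL^2\quad\text{a.e.\ on }\partial\Omega,\qquad
\sum_j|Hf_j|^2\le\frac{C}{(L^{-1}+d)^2}\quad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
For $f$ in this range, \eqref{eq:ultra} with $t=1/L$ bounds $|f|$, and hence $|Hf|$, by $CL\|f\|$.

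We also have $|Hf|\le C\|f\|/d$ for all data. By density it suffices to treat the trace $f$ of a test function. On the plane of each face $F$ choose a test function $g_F\ge|f|\one_F$ with $\|g_F\|\le2\|f\|$. The sum of the half-space Poisson integrals of the $g_F$ dominates $|Hf|$ by the maximum principle, and each is at most $C\|g_F\|/d$ by Cauchy--Schwarz.

Apply these bounds to finite combinations of the $f_j$ and optimize the coefficients.
\end{proof}

Let $\rho_\Omega(x,L)$ be the diagonal of $(L-\Lambda_\Omega)_+$, defined almost everywhere by
\[
\int_{\partial\Omega}\eta^2\rho_\Omega(\cdot,L)=\|\eta(L-\Lambda_\Omega)_+^{1/2}\|_\HS^2 .
\]
By Lemma~\ref{lem:mass}, $0\le\rho_\Omega\le CL^3$ for $L\ge1$. On a cone with apex $0$ we have $\rho_\Omega(x,L)=L^3\rho_\Omega(Lx,1)$ for all $L>0$. On a half-space $\rho_\Omega=L^3/(12\pi)$.

\subsection{The comparison inequality}
\begin{lemma}\label{lem:compare}
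Let $\psi$ be a real Lipschitz function on $\partial\Omega$ whose support has diameter at most $r$. Suppose that a second model $\Omega'$ coincides with $\Omega$ in the $\kappa r$-neighborhood of this support. Then, for $L\ge1$,
\[
\Big|\int\psi\,\big(\rho_\Omega(\cdot,L)-\rho_{\Omega'}(\cdot,L)\big)\Big|\le C_\kappa L\big(\|\psi\|_\infty+r\Lip\psi\big).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a real Lipschitz function on $\R^3$, compactly supported in that neighborhood, with $|\nabla\eta|\le C/r$. Take $f_j$ as in Lemma~\ref{lem:mass} and put $u_j=Hf_j$. Since $\eta u_j$ extends $\eta f_j$ to $\Omega'$,
\[
\fa_{\Omega'}[\eta f_j]\le\int|\nabla(\eta u_j)|^2=\operatorname{Re}\langle\Lambda_\Omega f_j,\eta^2f_j\rangle+\int|\nabla\eta|^2|u_j|^2 .
\]
Therefore
\[
\operatorname{Re}\langle(L-\Lambda_\Omega)f_j,\eta^2f_j\rangle-\int|\nabla\eta|^2|u_j|^2
\le L\|\eta f_j\|^2-\fa_{\Omega'}[\eta f_j]\le\|(L-\Lambda_{\Omega'})_+^{1/2}\eta f_j\|^2 .
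\]
Summing over $j$ gives
\[
\int\eta^2(\rho_\Omega-\rho_{\Omega'})\le\frac{C}{r^2}\int_{\Omega\cap\supp\eta}\frac{dx}{(L^{-1}+d)^2}\le CL .
\]
The last step holds because $d$ is the least of the distances to at most four planes. Exchanging $\Omega$ and $\Omega'$ gives the opposite inequality.

Now normalize $\|\psi\|_\infty+r\Lip\psi=1$ and extend $\psi$ to $\R^3$ with the same bounds. Let $\theta$ be a cutoff in the given neighborhood, equal to one on the original support, with $|\nabla\theta|\le C/r$. On the boundary, $\psi=\eta_+^2-\eta_-^2$ with $\eta_\pm=\theta(1\pm\psi)/2$.
\end{proof}

\section{The wedge and its edge coefficient}\label{sec:wedge}

Let $W$ be one of the six wedges. On either face let $z$ be the coordinate along the edge and $s$ the distance to it. By translation, reflection and dilation,
\begin{equation}\label{eq:Psi}
\rho_W(x,L)=L^3\Big(\frac1{12\pi}+\Psi(Ls)\Big),\qquad\Psi\in L^\infty(0,\infty).
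\end{equation}

\subsection{Summability of the edge correction}
\begin{lemma}\label{lem:beta}
There is a number $\beta$ such that, for $L\ge2$ and every Lipschitz function $\ell$ with $|\ell(s)|+|\ell'(s)|\le(1+s)^{-2}$,
\[
\Big|\int_0^\infty\ell(s/L)\Psi(s)\,ds-\beta\ell(0)\Big|\le C\,\frac{\log L}{L}.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be Lipschitz and supported in $[r,4r]$. Apply Lemma~\ref{lem:compare} at energy one to $W$ and the half-space of its first face, with $\psi=\theta(s)(1-|z|/r)_+$ on that face. After division by $r$, this gives
\[
\Big|\int\theta\Psi\Big|\le C\Lip\theta .
\]
Take a dyadic partition of unity $(\theta_n)_{n\ge0}$ on $[0,\infty)$, with $\theta_0$ supported in $[0,2]$, the other $\theta_n$ supported in $[2^{n-1},2^{n+1}]$, and $\Lip\theta_n\le C2^{-n}$. Then $\beta=\sum_n\int\theta_n\Psi$ converges. The function $\theta_n(s)(\ell(s/L)-\ell(0))$ has Lipschitz constant at most $C\min(L^{-1},2^{-n})$. Sum over $n$, using the boundedness of $\Psi$ for $n=0$.
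\end{proof}

\subsection{Evaluation by the Neumann problem}
\begin{lemma}\label{lem:value}
We have $\beta=c_\alpha/4$.
\end{lemma}

\begin{proof}
Since $e^{-t\sigma}=t^2\int_0^\infty e^{-t\lambda}(\lambda-\sigma)_+\,d\lambda$, the diagonal of $e^{-t\Lambda_W}$ minus that of $e^{-t|D|}$ is $t^{-2}q(s/t)$, where
\[
q(s)=\int_0^\infty\lambda^3e^{-\lambda}\Psi(\lambda s)\,d\lambda .
\]
Lemma~\ref{lem:beta} with $\ell(s)=\int_s^\infty\lambda^2e^{-\lambda}d\lambda$ shows that $\int_0^Lq\to2\beta$. Hence, as an improper integral,
\begin{equation}\label{eq:tint}
\int_0^\infty t^{-2}q(s/t)\,dt=2\beta/s .
\end{equation}
We compute this integral in a second way. On the first face let $f$ be a standard mollifier of radius $\eps<1/2$, centered at a point $x=(s,z)$ of the square $\Sigma=[1,2]\times[0,1]$. Put
\[
k_\eps(t,x)=\langle e^{-t\Lambda_W}f,f\rangle-\langle e^{-t|D|}f,f\rangle .
\]

\emph{Step 1: $|k_\eps|\le C(1+t)^{-2}$.} For $t\ge1$ this follows from \eqref{eq:ultra} by duality. For $t\le1$, let $\nu_1$ be the normal of the first face, $u$ the half-space Poisson integral of $f$, and $g(t)$ the trace of $u_t=u(\cdot-t\nu_1)$ on $\partial W$. On the first face $g(t)=e^{-t|D|}f$, and on $\partial W$
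\[
g'+\Lambda_Wg=(\nu-\nu_1)\cdot\nabla u_t .
\]
Both this function and $g(0)-f$ vanish on the first face. They are bounded on the second, uniformly in $\eps$, because its translates stay away from $\supp f$. Duhamel's formula and $L^\infty$ contractivity give $\|g(t)-e^{-t\Lambda_W}f\|_\infty\le C$. Pair this with $f$.

\emph{Step 2: the limit $\eps\to0$.} For an orthonormal basis $(e_j)$, the heat diagonal is the squared norm of the bounded $\ell^2$-valued function $(e^{-t\Lambda_W/2}e_j)_j$, and $\langle e^{-t\Lambda_W}f,f\rangle$ is the squared norm of its mollification at $x$. Mollifications converge in $L^2(\Sigma;\ell^2)$, so $\int_\Sigma k_\eps(t,x)\,dx\to\int_\Sigma t^{-2}q(s/t)\,dx$. By Step~1 and \eqref{eq:tint},
\begin{equation}\label{eq:firstway}
\int_\Sigma\int_0^\infty k_\eps(t,x)\,dt\,dx\longrightarrow\int_\Sigma\frac{2\beta}{s}\,dx .
\end{equation}

\emph{Step 3: separation of variables.} We have
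\[
\int_0^\infty\langle e^{-t\Lambda_W}f,f\rangle\,dt=\sup_u\Big(2\int_{\partial W}fu-\int_W|\nabla u|^2\Big).
\]
The edge has zero capacity, so we may use real test functions vanishing near it. In cylindrical coordinates $(r,\vartheta,z)$, regard $(r,z)$ as a point of the hyperbolic plane $\mathbb H^2$ with metric $r^{-2}(dr^2+dz^2)$. Put $u=r^{-1/2}y$, $\tilde f=r^{3/2}f$ and $V=(-\Delta_{\mathbb H^2}-\frac14)^{1/2}$. After an integration by parts in $r$, the functional becomes
\[
2\langle\tilde f,y|_{\vartheta=0}\rangle-\int_0^\alpha\big(\|Vy\|^2+\|\partial_\vartheta y\|^2\big)\,d\vartheta ,
\]
with norms in $L^2(\mathbb H^2)$. Solving the one-dimensional problem at each point of the spectrum of $V$ gives the supremum $\langle V^{-1}\coth(\alpha V)\tilde f,\tilde f\rangle$. The half-space is the same computation with angle $\pi$. Thus
\[
\int_0^\infty k_\eps\,dt=\langle m(V)\tilde f,\tilde f\rangle,\qquad m(v)=\frac{\coth\alpha v-\coth\pi v}{v}.
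\]
By the Mehler--Fock formula \cite[Chapter~X]{C}, the kernel of $m(V)$ at hyperbolic distance $\delta$ is
\[
\frac1{2\pi}\int_0^\infty m(v)\,P_{-1/2+iv}(\cosh\delta)\,v\tanh(\pi v)\,dv .
\]
The Legendre function here is bounded by one and equals one at $\delta=0$. So the kernel is continuous, and its diagonal value is $c_\alpha/2$ by \eqref{eq:constants}. The hyperbolic integral of $\tilde f$ tends to $s^{-1/2}$. Hence $\int_0^\infty k_\eps\,dt\to c_\alpha/(2s)$ uniformly on $\Sigma$. Compare with \eqref{eq:firstway}.
\end{proof}

\section{Riesz means of the tetrahedron}\label{sec:riesz}

Put
\[
R(L)=\int_0^LN(\lambda)\,d\lambda=\sum_j(L-\sigma_j)_+=\int_{\partial T}\rho_T(\cdot,L).
\]
Comparison with wedges will give the coefficients of $R$. Comparison with trihedral cones will show that $R$ is close to a smooth function.

\subsection{Comparison with wedges}
We claim that
\begin{equation}\label{eq:crude}
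R(L)=\tfrac13AL^3+\tfrac12BL^2+O(L\log^2L).
\end{equation}
Three face planes meet only at a vertex. So if $x\in\partial T$ is at distance $t$ from the vertices, then $T$ coincides with a wedge in the ball $B(x,ct)$, for a fixed $c>0$. Cover each dyadic shell about the vertices by a bounded number of balls $B(x,ct/4)$. This gives a partition of unity on $\partial T$ with $O(\log L)$ terms. One term is supported within $1/L$ of the vertices. Every other term $\psi$ satisfies the hypotheses of Lemma~\ref{lem:compare} for $T$ and a wedge, with $\kappa=1$, $r\le C$ and $r\Lip\psi\le C$.

Each term satisfies
\[
\int\psi\rho_T=\frac{L^3}{12\pi}\int_{\partial T}\psi+\frac{c_\alpha}{2}L^2\int_E\psi+O(L\log L).
\]
For the vertex term, all three contributions are $O(L)$. For the others, replace $\rho_T$ by $\rho_W$ at cost $O(L)$ and use \eqref{eq:Psi}. The correction to the area term is $L^2\int\ell(s/L)\Psi(s)\,ds$, where $\ell(s)$ is the sum of $\int\psi(s,z)\,dz$ over the two faces. The functions $\ell$ and $\ell'$ and their supports are uniformly bounded, and $\ell(0)=2\int_E\psi$. So Lemmas~\ref{lem:beta} and~\ref{lem:value} apply. Summing over the partition proves \eqref{eq:crude}, since $\partial T$ has area $\sqrt3a^2$ and $E$ has length $6a$.

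\subsection{Comparison with trihedral cones}\label{subsec:cones}
For each vertex $o$, let $C_o$ be its tangent cone. Choose real $\psi_o\in C_c^\infty(\R^3)$ with $\sum_o\psi_o=1$ on $\overline T$, each supported in the open half-space that contains $o$ and is bounded by the opposite face plane. Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:smooth}
R(L)=M(L)+O(L),\qquad M(L)=\sum_o\int_{\partial C_o}\psi_o\,\rho_{C_o}(\cdot,L).
\end{equation}
With the origin at $o$, the corresponding summand equals $L\int\psi_o(x/L)\rho_{C_o}(x,1)\,dS(x)$. Here $\rho_{C_o}(\cdot,1)$ is bounded and the integrand is supported in a set of area $O(L^2)$. Hence $M$ is smooth and $M'''=O(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:average}]
The function $M(L)-\frac13AL^3-\frac12BL^2$ is $O(L\log^2L)$ and has bounded third derivative. A central difference with step $L^{2/5}$ shows that its first derivative is $O(L^{4/5})$. Thus, for $L\ge 2w+2$, \eqref{eq:smooth} gives
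\[
\frac{R(L+w)-R(L-w)}{2w}=M'(L)+O(w^2+L/w)=AL^2+BL+O(L^{4/5}+w^2+L/w).\qedhere
\]
\end{proof}

Since $N$ is monotone, comparing its averages over $[L+1,L+3]$ and $[L-2,L]$ yields
\begin{equation}\label{eq:window}
N(L+1)-N(L)=O(L).
\end{equation}

\section{Spectral windows near edges and on faces}\label{sec:windows}

From now on $L$ is large, $h=1/L$, and $(f_j)$ is an orthonormal eigenbasis of $\Lambda$. Fix a compact interval $I$, on which constants may depend, and put $P=\one_{L+I}(\Lambda)$. By \eqref{eq:window}, $\rank P\le CL$.

\subsection{Transplanting eigenfunctions}
We first note that
\begin{equation}\label{eq:volume}
\|Hf\|_{L^2(T)}\le C\|(1+\Lambda)^{-1/2}f\| .
\end{equation}
Indeed, let $\varphi\in L^2(T)$. Since $T$ is convex, the solution $y\in H_0^1(T)$ of $\Delta y=\varphi$ satisfies $\|y\|_{H^2}\le C\|\varphi\|_{L^2}$ \cite[Theorem~3.2.1.2]{G}. With the origin at the center of $T$, $x\cdot\nu$ is constant on $\partial T$. So $\partial_\nu y$ is a fixed multiple of the trace of $x\cdot\nabla y\in H^1(T)$, and $\|(1+\Lambda)^{1/2}\partial_\nu y\|\le C\|\varphi\|_{L^2}$. Green's formula $\int_THf\,\bar\varphi=\langle f,\partial_\nu y\rangle$ now proves \eqref{eq:volume}.

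\begin{lemma}\label{lem:transplant}
Let $\phi\in C_c^\infty(\R^3)$ and $Sx=\lambda x+p$, with $1\le\lambda\le2$. Suppose that $T$ and $S^{-1}T$ coincide near $\supp\phi$, and put $Jf=\phi\cdot(f\circ S)$. Then $J$ maps $\Ran P$ into the domain of $\Lambda$, and
\[
\|(\Lambda J-\lambda J\Lambda)P\|\le C\|\phi\|_{C^2}.
\]
\end{lemma}

\begin{proof}
Assume $\|\phi\|_{C^2}=1$. Let $f\in\Ran P$ be a unit vector and $u=(Hf)\circ S$. By \eqref{eq:volume}, the $L^2(S^{-1}T)$ norms of $u$ and $\nabla u$ are $O(L^{-1/2})$ and $O(L^{1/2})$. For $g$ in the form domain and $v=Hg$,
\[
\fa_T(Jf,g)-\lambda\langle J\Lambda f,g\rangle
=\int\nabla(\phi u)\cdot\nabla\bar v-\int\nabla u\cdot\nabla(\phi\bar v)=X_1-X_2,
\]
where $X_1=\int u\nabla\phi\cdot\nabla\bar v$ and $X_2=\int\bar v\nabla\phi\cdot\nabla u$. The divergence theorem gives
\[
X_1+X_2=\int_{\partial T}u\bar v\,\partial_\nu\phi-\int_Tu\bar v\,\Delta\phi=O(\|g\|).
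\]
If $g$ has spectrum in $[0,L]$, then $\|\nabla v\|_{L^2(T)}\le L^{1/2}\|g\|$, so $X_1=O(\|g\|)$. If $g$ has spectrum in $(L,\infty)$, then \eqref{eq:volume} gives $X_2=O(\|g\|)$. In both cases $X_1-X_2=O(\|g\|)$, and every $g$ is an orthogonal sum of two such vectors.
\end{proof}

\subsection{Mass near the edges}
Let $E_\delta$ be the set of boundary points within $\delta$ of $E$.

\begin{lemma}\label{lem:edge}
For small $\delta$, we have $\|\one_{E_\delta}P\|_\HS^2\le C(\delta L+1)$.
\end{lemma}

\begin{proof}
It suffices to bound $\one_{E_\delta}\psi_oP$, with $\psi_o$ as in Section~\ref{subsec:cones}. Put the origin at $o$ and let $J_\lambda f(x)=(\psi_of)(\lambda x)$ for $1\le\lambda\le2$. By Lemma~\ref{lem:transplant},
\[
J_\lambda P=(\Lambda-\lambda L-i)^{-1}Y_\lambda,\qquad\|Y_\lambda\|\le C,\quad\rank Y_\lambda\le CL .
\]
The part of this operator with energy above $4L$ has squared Hilbert--Schmidt norm $O(1/L)$. Also, $x\mapsto x/\lambda$ maps $E_\delta\cap\supp\psi_o$ into $E_\delta$. Hence
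\[
\|\one_{E_\delta}\psi_oP\|_\HS^2\le4\|\one_{E_\delta}J_\lambda P\|_\HS^2\le C+C\sum_{\sigma_j\le4L}\frac{\|\one_{E_\delta}f_j\|^2}{1+(\sigma_j-\lambda L)^2}.
\]
Average over $\lambda\in[1,2]$. Each factor $(1+(\sigma_j-\lambda L)^2)^{-1}$ has integral at most $\pi/L$, and the numerators sum to $O(\delta L^2)$ by Lemma~\ref{lem:mass}.
\end{proof}

\subsection{Limit measures on the faces}
For $\chi,\chi_1\in C_c^\infty(F)$, write $\chi\prec\chi_1$ if $\chi_1=1$ near $\supp\chi$. Then, on the domain of $\Lambda$,
\begin{equation}\label{eq:flat}
\chi\Lambda=\chi|D|\chi_1+K,\qquad K\text{ compact on }L^2(\partial T).
\end{equation}
To see this, subtract the half-space Poisson integral of $\chi_1f$ from $Hf$. The difference is harmonic, has $L^2(T)$ norm $O(\|f\|)$, and vanishes on $F$ near $\supp\chi$. By odd reflection, its normal derivative there is $O(\|f\|)$ in $C^1$. Since $[|D|,\chi]$ is bounded, \eqref{eq:flat} implies
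\begin{equation}\label{eq:quasi}
\|(|D|-L-i)\chi P\|\le C_\chi .
\end{equation}

Let $Z$ be the set of pairs $(x,\omega)$ with $x$ in a face and $\omega$ a unit vector tangent to it.

\begin{lemma}\label{lem:measure}
Every sequence $L\to\infty$ has a subsequence for which there is a finite, absolutely continuous measure $\mu$ on $Z$ with $h\rank P\to\mu(Z)$ and
\begin{equation}\label{eq:measure}
h\|b(x,hD)\chi P\|_\HS^2\longrightarrow\int|b|^2\,d\mu .
\end{equation}
Here $b(x,\xi)=\sum\phi_m(x)\zeta_m(\xi)$ is any finite sum with $\phi_m\prec\chi\in C_c^\infty(F)$, and with $\zeta_m$ bounded and smooth near $|\xi|=1$.
\end{lemma}

\begin{proof}
The operators $hP$ are positive and have bounded trace. Along a subsequence they therefore have a semiclassical measure on each $F\times\R^2$: a positive measure $\mu$ such that
\[
h\Tr\big(b(x,hD)\chi P\chi\big)\longrightarrow\int b\,d\mu
\]
whenever $b\in C_c^\infty(F\times\R^2)$ and $\chi=1$ near its spatial support. See \cite{LP}, or \cite[Theorem~5.2]{Z}, whose proof applies to such operators. The composition formula gives \eqref{eq:measure} for these $b$.

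By \eqref{eq:quasi}, $\|(h|D|-1)\chi P\|=O(h)$. So $\mu$ is carried by $|\xi|=1$, and only the values of $\zeta_m$ near this circle matter. This gives \eqref{eq:measure} as stated. For $b\in C_c^\infty$, \eqref{eq:quasi} also gives
\[
h\|b(x,hD)\chi P\|_\HS^2\le C_\chi h\iint\frac{|b(x,h\xi)|^2}{1+(|\xi|-L)^2}\,dx\,d\xi\longrightarrow\pi C_\chi\iint_Z|b|^2\,dx\,d\omega .
\]
Hence $\mu$ is absolutely continuous. By Lemma~\ref{lem:edge}, no mass is lost at the edges.
\end{proof}

\section{Ladder operators}\label{sec:ladder}

Call a function on $Z$ \emph{admissible} if it is a finite sum
\[
b(x,\omega)=\sum_m\phi_m(x)e^{ip_m\cdot\omega},\qquad\phi_m\in C_c^\infty(\R^3),
\]
where $p_m\in\R^3$ is parallel to every face plane that meets $\supp\phi_m$. To this sum we attach the operator
\[
Uf(x)=\sum_m\phi_m(x)f(x+hp_m)
\]
on $L^2(\partial T)$. For small $h$, each term satisfies the hypotheses of Lemma~\ref{lem:transplant} with $\lambda=1$. On compact subsets of a face, $U$ acts as $b(x,hD)$.

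\subsection{An inequality between two windows}
Let $I,I',\tau,\eps$ be as in Theorem~\ref{thm:shift}. Let $P,P'$ be the projections for $I,I'$, and let $\mu,\mu'$ be their measures along a common subsequence.

\begin{lemma}\label{lem:ladder}
Every admissible $b$ satisfies
\[
\int|b|^2\,d\mu\le\int|b|^2\,d\mu'+\eps^{-2}\int|\omega\cdot\nabla_xb-i\tau b|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $0\le\chi_\delta\le1$ be smooth, compactly supported in the union of the faces, and equal to one outside $E_\delta$. For small $h$ we have $\|\one_{E_\delta}Uf\|\le C\|\one_{E_{2\delta}}f\|$. Apply \eqref{eq:measure} to $\chi_\delta b$, bound the rest by Lemma~\ref{lem:edge}, and let $\delta\to0$. This proves the first of the limits
\begin{equation}\label{eq:norms}
h\|UP\|_\HS^2\to\int|b|^2\,d\mu,\qquad h\|U^*P'\|_\HS^2\to\int|b|^2\,d\mu' .
\end{equation}
The second follows in the same way, since $U^*$ is within $O(h)$ of the operator attached to $\bar b$.

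Put $G=(\Lambda U-U\Lambda-\tau U)P$. By Lemma~\ref{lem:transplant}, $\|G\|\le C$, and so $\|G\|_\HS^2\le CL$. We compute $G$ on a face. Take $\chi\prec\chi_1\prec\chi_2$ there, and consider one term $U=\phi\,\Theta$, with $\Theta=e^{ihp\cdot D}$. As $\Theta$ commutes with $|D|$, two uses of \eqref{eq:flat} and the planar commutator formula give
\[
\chi(\Lambda U-U\Lambda)P\equiv\chi[|D|,\chi_1\phi]\,\Theta\chi_2P\equiv-i\chi\nabla\phi\cdot\frac{D}{|D|}\,\Theta\chi_2P .
\]
The omitted terms have the form $Y_1KY_2$, with $K$ a fixed compact operator, $Y_1,Y_2$ uniformly bounded, and $\rank Y_2\le CL$. Approximating $K$ by operators of finite rank shows that their Hilbert--Schmidt norms are $o(L^{1/2})$. Hence \eqref{eq:measure} gives
\[
h\|\chi_\delta G\|_\HS^2\longrightarrow\int\chi_\delta^2\,|\omega\cdot\nabla_xb-i\tau b|^2\,d\mu .
\]
Now fix a large $w$ and let $Q=\one_{[L-w,L+w]}(\Lambda)$. We have $\|QG\|_\HS\le\|\chi_\delta G\|_\HS+\|Q\one_{E_\delta}\|_\HS\|G\|$. Applying Lemma~\ref{lem:edge} to $Q$ and letting $\delta\to0$, we obtain
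\begin{equation}\label{eq:defect}
\limsup h\|QG\|_\HS^2\le\int|\omega\cdot\nabla_xb-i\tau b|^2\,d\mu .
\end{equation}

Finally, for $\sigma_j\in L+I$,
\[
\langle Gf_j,f_k\rangle=(\sigma_k-\sigma_j-\tau)\langle Uf_j,f_k\rangle .
\]
The factor in parentheses exceeds $\eps$ in modulus if $\sigma_k\notin L+I'$, and exceeds $w/2$ if $|\sigma_k-L|>w$. Summing squares over $j$ and $k$ gives
\[
\|UP\|_\HS^2\le\|U^*P'\|_\HS^2+\eps^{-2}\|QG\|_\HS^2+4w^{-2}\|G\|_\HS^2 .
\]
Multiply by $h$, use \eqref{eq:norms} and \eqref{eq:defect}, and let $w\to\infty$.
\end{proof}

\subsection{Symbols from the triangular lattice}
Let $\Acal$ be the closure of the admissible functions in the norm
\[
\|b\|_{L^2(\mu+\mu')}+\|\nabla_xb\|_{L^2(\mu+\mu')},
\]
where $\nabla_x$ is the gradient along the faces. The inequality of Lemma~\ref{lem:ladder} extends to $\Acal$ by continuity.

The space $\Acal$ contains the constants and the following products, with $\zeta$ any bounded Borel function:
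\begin{itemize}
\item[(a)] $\phi(x)\zeta(\omega\cdot\bt)$, where $\bt$ is a unit vector along an edge $e$, and $\phi\in C^\infty(\R^3)$ vanishes on the two face planes that do not contain $e$;
\item[(b)] $\phi(x)\zeta(\omega)$, where $\phi$ is smooth on one closed face and vanishes on the other three closed faces.
\end{itemize}
Indeed, multiply $\phi$ by a cutoff that vanishes within $\delta$ of the two, respectively three, excluded planes, equals one beyond distance $2\delta$, and has gradient $O(1/\delta)$. Where the cutoff varies, $\phi=O(\delta)$. So the products and their gradients converge boundedly on the faces as $\delta\to0$. Then approximate $\zeta$ by trigonometric sums with frequencies parallel to the edge, respectively the face. Such sums are dense in $L^2$ of any finite measure, and the resulting products are admissible.

\begin{lemma}\label{lem:lattice}
For $\tau\ne0$ there are $b_n\in\Acal$ such that $|b_n|=1$ and $\omega\cdot\nabla_xb_n-i\tau b_n\to0$ in $L^2(\mu)$.
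\end{lemma}

\begin{proof}
For a face $F$, let $\Gamma_F$ be the lattice of tangent vectors $\gamma$ such that $\gamma\cdot(o-o')\in2\pi\mathbb Z$ for all vertices $o,o'$ of $F$. Let $\gamma_n(\omega)$ minimize $|\gamma\cdot\omega-\tau|$ among the $\gamma\in\Gamma_F$ with $|\gamma|\le n$. Ties occur for only finitely many $\omega$, and there we put $\gamma_n(\omega)=0$. On $F$ define
\[
b_n(x,\omega)=\exp\big(i\gamma_n(\omega)\cdot(x-o)\big).
\]
This does not depend on the choice of the vertex $o$ of $F$. We have
\[
|\omega\cdot\nabla_xb_n-i\tau b_n|=|\gamma_n(\omega)\cdot\omega-\tau|\le|\tau| .
\]
Unless $\omega$ is orthogonal to a nonzero vector of $\Gamma_F$, the group $\Gamma_F\cdot\omega$ is dense in $\R$. So this quantity tends to zero for all but countably many $\omega$. Since $\mu$ is absolutely continuous, it tends to zero in $L^2(\mu)$.

It remains to show that $b_n\in\Acal$. Let $e=[o,o']$ be an edge with unit vector $\bt$ pointing to $o'$, and put $z=(x-o)\cdot\bt$. Suppose $\omega,\omega'$ are tangent to faces $F,F'$ adjacent to $e$, possibly equal, and $\omega\cdot\bt=\omega'\cdot\bt$. Some linear isometry of the tangent planes fixes $\bt$ and sends $\omega$ to $\omega'$. Because the faces are equilateral, it maps $\Gamma_F$ onto $\Gamma_{F'}$, and hence $\gamma_n(\omega)$ to $\gamma_n(\omega')$. Thus on both faces
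\[
\gamma_n(\omega)\cdot\bt=k_e(\omega\cdot\bt)
\]
for one step function $k_e$ with values in $(2\pi/a)\mathbb Z$.

Let $y_o,y_{o'}$ be the barycentric coordinates belonging to $o,o'$, and put
\[
b_{n,e}(x,\omega)=y_o(x)\,y_{o'}(x)\,\frac{a^2\big(e^{izk_e(\omega\cdot\bt)}-1\big)}{z(a-z)} .
\]
The quotient is smooth in $z$, so $b_{n,e}$ is a finite sum of products of type (a). It equals $b_n-1$ on $e$ and vanishes on the other five edges. Therefore, on each face, $b_n-1-\sum_eb_{n,e}$ is a step function of $\omega$ whose values are smooth functions of $x$ vanishing on the boundary of the face. This is a finite sum of products of type (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
The case $\tau=0$ is trivial. Otherwise, inserting $b_n$ in Lemma~\ref{lem:ladder} and letting $n\to\infty$ gives $\mu(Z)\le\mu'(Z)$. So every sequence $L\to\infty$ has a subsequence along which $\lim h\rank P\le\lim h\rank P'$.
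\end{proof}

\section{The sharp counting law}\label{sec:sharp}

\subsection{Removal of the average}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:window}, the measures $\fn_L=L^{-1}\sum_j\delta_{\sigma_j-L}$ are locally uniformly bounded. Let $\fn$ be their vague limit along a sequence $L\to\infty$. For a compact interval $I$ write $I^\eps=I+[-\eps,\eps]$. Theorem~\ref{thm:shift} gives
\[
\fn(I)\le\liminf\fn_L(I^\eps)\le\limsup\fn_L(I^{2\eps}+\tau)\le\fn(I^{2\eps}+\tau).
\]
Letting $\eps\to0$, we get $\fn(I)\le\fn(I+\tau)$ for all $I$ and $\tau$. So $\fn$ is translation invariant, and equals $c$ times Lebesgue measure for some $c\ge0$.

Along this sequence, $L^{-1}(N(L+\tau)-N(L))$ therefore converges to $c\tau$, boundedly on $[-w,w]$. The limit has mean zero. Since every sequence has such a subsequence, for each fixed $w$ we obtain
\[
\frac1{2w}\int_{-w}^wN(L+\tau)\,d\tau=N(L)+o(L).
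\]
Theorem~\ref{thm:average} now gives $\limsup L^{-1}|N(L)-AL^2-BL|\le C/w$. Let $w\to\infty$.
\end{proof}

The heat and Riesz expansions stated in \cite{P} follow from Theorem~\ref{thm:main} by integration.

\subsection{Relation to earlier work and analytic inputs}
Theorem~\ref{thm:main} and the formula for $c_\alpha$ are due to Park \cite{P}, and his is the only earlier proof we know. We quote none of his lemmas, but share several ingredients with him. These are the use of ultracontractivity for the boundary bound in Lemma~\ref{lem:mass}, odd reflection on faces, and the role of the triangular lattice. Lemma~\ref{lem:edge} is a variant of his edge-window estimate; it also rests on scaling and a resolvent, with dilates of $T$ in place of infinite cones. Step~3 of Lemma~\ref{lem:value} is the three-dimensional counterpart of his Kontorovich--Lebedev computation.

The proofs differ in their two main steps. Lemma~\ref{lem:compare} replaces the trace-ideal estimates, the spectral shift calculation and the fixed-time wave-trace comparison of \cite{P}. Section~\ref{sec:ladder} replaces the Mourre and minimal-escape estimates, the propagation theorem across an edge and the Fourier--Tauberian argument. In particular, we need no information about the point spectrum or the scattering of a planar sector.

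Localizing a Riesz mean by the IMS formula, on a range of scales, is a known method; see Solovej--Spitzer \cite{SS} and Frank--Geisinger \cite{FG}. Using approximate eigenfunctions of the classical flow to shift eigenvalues is the idea behind Helton's theorem on eigenvalue differences \cite{H}. For $S$ equal to the identity, Lemma~\ref{lem:transplant} is an elementary special case of Shen's commutator estimate \cite{S}. A bound of the type \eqref{eq:window} for manifolds with edges is contained in \cite[Theorem~4.1]{I}.

Besides basic Sobolev and harmonic function theory, the proof takes four standard inputs from the literature: the bound \eqref{eq:ultra} for Markov semigroups, the Mehler--Fock formula, $H^2$ regularity in convex domains, and the pseudodifferential calculus on $\R^2$ together with the existence of semiclassical measures.

\end{document}
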